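\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{Half-Integral Ubiquity of Oriented Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an out-tree of any cardinality. We prove that a digraph with $k$ disjoint subdivisions of $T$ for every $k\in\N$ has infinitely many subdivisions of $T$ no three of which share a vertex, and that `three' cannot be replaced by `two'. More precisely, such a family exists if and only if the subdivisions of $T$ cannot be covered by finitely many vertices and thin ends.
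\end{abstract}

\maketitle

\section{Introduction}

A (di)graph $H$ is \emph{ubiquitous} for a containment relation if arbitrarily large finite families of disjoint copies of $H$ in a host always force an infinite such family.
A family of subdigraphs has \emph{congestion at most $c$} if no vertex lies in more than $c$ of its members, and it is \emph{half-integral} if it has congestion at most $2$.
We call $H$ \emph{half-integrally ubiquitous} if arbitrarily large finite families of disjoint copies always force an infinite half-integral family of copies.

The subject goes back to Halin~\cite{halin}, who showed that the ray is ubiquitous as a subgraph.
Its central open problem is Andreae's conjecture~\cite{andreae02} that all connected locally finite graphs are ubiquitous as minors; see \cite{ubq2,ubq3} for progress.
For trees, even topological minors suffice.
This was proved by Andreae~\cite{andreae79} for locally finite trees, and by Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen~\cite{ubq1} for all trees.

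Work on digraphs has concentrated on orientations of rays and double rays under the subdigraph relation.
Zuther~\cite{zuther97} showed that the out-ray is ubiquitous.
Gut, Krill and Reich determined the ubiquitous orientations of the ray~\cite{gkr1} and, with one exception, of the double ray~\cite{gkr2}.
The exception, the consistently oriented double ray, was recently shown to be non-ubiquitous by Hamann and Heuer~\cite{hh-double} and independently by Uyar~\cite{uyar}.

Gut, Krill and Reich~\cite{gkr1} proposed passing from rays to trees and to weaker relations such as butterfly minors.
They asked which \emph{out-trees}, that is, rooted trees with all arcs directed away from the root, are ubiquitous for a fitting notion of ubiquity.
We show that congestion $2$ is exactly what is needed to carry the theorem of Bowler et al.\ over to out-trees.

\begin{theorem}\label{thm:main}
Every out-tree is half-integrally ubiquitous, both for topological minors and for butterfly minors.
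There is a subcubic out-tree that is ubiquitous for neither relation.
\end{theorem}

The first assertion comes from a duality theorem, which describes all hosts without an infinite half-integral family.
An end of a digraph is \emph{thin} if there is a finite bound on the number of disjoint out-rays in it, and the least such bound is its \emph{degree}.
A \emph{finite $T$-cover} of a digraph $D$ consists of a finite set $X$ of vertices and a finite set $\cE$ of thin ends such that every subdivision of $T$ in $D$ meets $X$ or contains an out-ray from an end in $\cE$.
An oriented tree has \emph{bounded alternation} if there is a bound on the number of times that a path in it changes direction.

\begin{theorem}\label{thm:duality}
Let $T$ be an oriented tree of bounded alternation that contains no in-ray, for instance an out-tree.
Then every digraph $D$ satisfies exactly one of the following:
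\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ contains an infinite half-integral family of subdivisions of $T$;
\item $D$ has a finite $T$-cover $(X,\cE)$.
\end{enumerate}
In case \textup{(ii)}, every family of subdivisions of $T$ in $D$ with congestion at most $c$ has at most $c\bigl(|X|+\sum_{\varepsilon\in\cE}\deg(\varepsilon)\bigr)$ members.
\end{theorem}

Thus arbitrarily large families of any fixed congestion already force an infinite half-integral family.
Bounded alternation cannot be omitted: without it, arbitrarily many disjoint subdivisions need not yield an infinite family of any finite congestion (Theorem~\ref{thm:neg2}).

Theorem~\ref{thm:duality} can be read as an infinite, directed counterpart for trees of Liu's theorem~\cite{liu} that the subdivisions of a finite graph have the half-integral Erd\H os--P\'osa property.
For rayless undirected trees, Krill~\cite{krill} proved that every graph has infinitely many disjoint subdivisions or a finite vertex set meeting all subdivisions.
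For trees with rays, vertices alone do not suffice, as one sees by taking both the tree and the host to be a ray.

The undirected proof in~\cite{ubq1} concentrates all copies at a single end and reroutes the rays of the unfinished copies around each new piece.
In a digraph, a ray may block a new piece and have no way around it; this is how our counterexample in Section~\ref{sec:negative} works.
In Section~\ref{sec:positive} we therefore let the copies take turns.
Each copy keeps its own system of home rays, along which it can always be extended.
Between its turns it waits on rays that are eventually disjoint from those of all other copies, and Lemma~\ref{lem:link} guarantees that each of its rays can return to the correct home ray.
The waiting copies use one unit of congestion and the moving copy uses the other.
The use of well-quasi-ordering to find self-similarity in trees is taken from~\cite{andreae79,ubq1}, and the idea of first embedding a countable subtree at suitable vertices is taken from~\cite{ubq1}.

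Our results do not decide Andreae's conjecture, and they leave the following questions open.

\begin{problem}
Which out-trees are ubiquitous for topological minors, and which for butterfly minors?
\end{problem}

By reversing all arcs, Theorem~\ref{thm:duality} also applies to trees of bounded alternation without out-rays.
The first case with rays of both kinds is:

\begin{problem}
Is the consistently oriented double ray half-integrally ubiquitous?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{bang} and \cite{diestel}, and $\N=\{1,2,\dots\}$.
An \emph{out-ray} has distinct vertices $x_1,x_2,\dots$ and arcs $x_ix_{i+1}$; its reverse is an \emph{in-ray}.
For a vertex $x$ of an out-ray $R$ we write $Rx$ for the initial segment ending in $x$ and $xR$ for the tail starting in $x$.
A \emph{turn} of an oriented path is a vertex with in-degree or out-degree $2$ in that path.
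So an oriented tree has bounded alternation if its paths have boundedly many turns.

An \emph{embedding} $\varphi$ of an oriented tree $S$ in a digraph $D$ maps $V(S)$ injectively to $V(D)$ and every arc $uv$ to a $\varphi(u)$--$\varphi(v)$ dipath, in such a way that the inner vertices of each of these dipaths lie on none of the others and are not images of vertices.
The image $\varphi(S)$ is a \emph{subdivision} of $S$, and $S$ is a \emph{topological minor} of $D$.

A \emph{model} of an out-tree $T$ is an out-tree together with a partition into subtrees, the \emph{branch sets}, whose contraction yields $T$.
We say that $T$ is a \emph{butterfly minor} of $D$ if $D$ contains a model of $T$.
This agrees with the usual definition, in which a branch set consists of an in-tree and an out-tree with a common root: at most one arc enters each branch set, so only one dipath of the in-tree is needed.
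Subdivisions of $T$, and of models of $T$, are models of $T$.

Following Zuther~\cite{zuther98}, we call two out-rays of $D$ \emph{equivalent} if there are infinitely many disjoint, possibly trivial, dipaths from each of them to the other.
In this paper the \emph{ends} of $D$ are the equivalence classes of its out-rays.
Note that out-rays from different ends have only finitely many common vertices.
An end that is not thin is \emph{thick}.

\begin{theorem}[Hamann and Heuer {\cite[Theorem 3.1]{hh-degree}}]\label{thm:thick}
Every thick end contains infinitely many pairwise disjoint out-rays.
\end{theorem}

Thin ends, on the other hand, have little room even when congestion is allowed.

\begin{lemma}\label{lem:thin}
Let $\varepsilon$ be a thin end of a digraph.
A family of out-rays in $\varepsilon$ with congestion at most $c$ has at most $c\deg(\varepsilon)$ members.
\end{lemma}

\begin{proof}
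Let $R_1,\dots,R_m$ be members of the family, and put $k:=\lceil m/c\rceil$.
Their union $U$ is locally finite.
Let $L_0$ be the set of their first vertices and $L_j$ the finite set of vertices at directed distance $j$ from $L_0$ in $U$.
Every $R_i$ meets every $L_j$, so fewer than $k$ vertices cannot meet all $L_0$--$L_j$ dipaths.
By Menger's theorem there are $k$ disjoint $L_0$--$L_j$ dipaths in $U$.
For each $j$ there are only finitely many such systems, and a system for $j+1$ truncates to one for $j$.
Hence K\H onig's infinity lemma yields $k$ disjoint out-rays in $U$.
Each of them meets some $R_i$ infinitely often and so lies in $\varepsilon$.
Thus $k\le\deg(\varepsilon)$.
\end{proof}

A \emph{rooted oriented tree} is an oriented tree $S$ with an arbitrary vertex chosen as its root.
The words \emph{parent} and \emph{child} refer to the root, not to the orientation.
We write $S_v$ for the subtree consisting of $v$ and its descendants.
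If $c$ is a child of $v$, the \emph{branch} $B_c$ at $v$ consists of $S_c$, the vertex $v$ and the arc between $v$ and $c$; it is rooted at $v$.
For rooted oriented trees we write $S\le S'$ if some embedding of $S$ in $S'$ maps the root to the root.

We use the following extension of Nash-Williams' theorem~\cite{nw}.
Apart from it, we only need to know that better-quasi-orders are well-quasi-orders, that they include all finite quasi-orders, and that they are closed under finite products.

\begin{theorem}[Laver \cite{laver}]\label{thm:laver}
Let $Q$ be a better-quasi-order.
Then the out-trees with vertex labels from $Q$ are better-quasi-ordered by letting $(U,\ell)$ precede $(U',\ell')$ if there is an embedding $\varphi$ of $U$ in $U'$ with $\ell(u)\le\ell'(\varphi(u))$ for all $u\in V(U)$.
\end{theorem}

\begin{lemma}\label{lem:wqo}
For every $a$, the rooted oriented trees whose paths have at most $a$ turns are well-quasi-ordered by $\le$.
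\end{lemma}

\begin{proof}
Let $\cT^+_b$ be the class of rooted oriented trees in which every path starting at the root is a concatenation of $b$ possibly trivial dipaths, directed alternately away from and towards the root, the first one away from it.
Obtain $\cT^-_b$ by reversing all arcs.
The trees in the lemma lie in $\cT^+_{a+2}$.
We show by induction on $b$ that $\cT^+_b$, and hence $\cT^-_b$, is better-quasi-ordered.
For $b=0$ there is only the one-vertex tree.

Let $b\ge1$ and $S\in\cT^+_b$, and let $U$ be the largest out-tree in $S$ with the same root.
For $u\in V(U)$, the component of $S-A(U)$ containing $u$, rooted at $u$, lies in $\cT^-_{b-1}$.
Label $u$ by this component and by one of two incomparable symbols that records whether $u$ is the root.
An embedding as in Theorem~\ref{thm:laver} between the labelled out-trees of $S$ and $S'$ extends to a witness for $S\le S'$.
\end{proof}

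The next observation is also made in~\cite[Section 3]{ubq1}.

\begin{lemma}\label{lem:count}
Let $(x_i)_{i\in J}$ be a family in a well-quasi-order and $\lambda$ an infinite cardinal.
Then fewer than $\lambda$ indices $i$ satisfy $|\{j\in J\colon x_i\le x_j\}|<\lambda$.
\end{lemma}

\begin{proof}
Among the members with this property there are finitely many such that all the others lie above one of them.
Each of these finitely many lies below fewer than $\lambda$ members.
\end{proof}

For a child $c$ of $v$, let $\kappa(c)$ be the number of children $c'$ of $v$ with $B_c\le B_{c'}$.
We call $c$ \emph{rare} if $\kappa(c)$ is finite.
By Lemmas~\ref{lem:wqo} and~\ref{lem:count}, in a tree of bounded alternation and for every infinite cardinal $\lambda$,
\begin{equation}\label{eq:count}
\text{every vertex has fewer than $\lambda$ children $c$ with $\kappa(c)<\lambda$.}
\end{equation}

\section{Positive results}\label{sec:positive}

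The main work of the paper goes into the following implication.

\begin{theorem}\label{thm:positive}
Let $T$ be an oriented tree of bounded alternation without in-rays, and let $D$ be a digraph without a finite $T$-cover.
Then $D$ contains an infinite half-integral family of subdivisions of $T$.
\end{theorem}

We need three lemmas.
Lemma~\ref{lem:link} moves systems of rays back and forth, and Lemma~\ref{lem:frame} isolates the part of a tree that has to be embedded at once.
Lemma~\ref{lem:countable} combines them to embed a countable subtree of $T$, which we then extend by transfinite recursion.

A \emph{ray system} is a finite family of pairwise disjoint out-rays.
Let $\cR=(R_i)_{i\in J}$ and $\cS=(S_i)_{i\in J}$ be ray systems in $D$ and let $X\subseteq V(D)$ be finite.
A \emph{transition from $\cR$ to $\cS$ after $X$} is a ray system $(Q_i)_{i\in J}$ with vertices $x_i\in Q_i$ such that, for all $i\in J$,
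\begin{itemize}
\item $Q_ix_i=R_ix_i$,
\item $x_iR_i$ and $x_iQ_i$ avoid $X$, and
\item $Q_i$ shares a tail with $S_i$.
\end{itemize}
A transition after $X$ is also one after every subset of $X$.
We write $\cR\to\cS$ if there is a transition after every finite $X$.
This holds trivially if $R_i$ shares a tail with $S_i$ for all $i$.

The relation $\to$ is transitive.
Indeed, let $\cR\to\cS\to\cS'$ and let $(Q_i)$ be a transition from $\cR$ to $\cS$ after $X$.
Choose $y_i\in x_iQ_i$ with $y_iQ_i=y_iS_i$, and let $(Q_i')$ be a transition from $\cS$ to $\cS'$ after $X':=X\cup\bigcup_i V(Q_iy_i)$.
Then $y_i$ lies on $Q'_i$, and $y_iQ'_i$ consists of an initial segment of $y_iQ_i$ and a tail avoiding $X'$.
So $y_iQ_i'$ meets $X'$ only in $y_i$, and $(Q_iy_iQ'_i)$ is a transition from $\cR$ to $\cS'$ after $X$.

For a permutation $\pi$ of $J$ put $\cS^\pi:=(S_{\pi(i)})_{i\in J}$.
The claim in the following proof is a directed version, for several ends at once, of the weak linking lemma of~\cite{ubq1}; see also the transition functions of~\cite{ubq2}.

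\begin{lemma}\label{lem:link}
Let $\cR=(R_i)_{i\in J}$ and $\cS=(S_i)_{i\in J}$ be ray systems such that $R_i$ is equivalent to $S_i$ for all $i\in J$.
Then $\cR\to\cS^\pi\to\cR$ for some permutation $\pi$ of $J$.
\end{lemma}

\begin{proof}
Put $k:=|J|$.

\begin{claim}
For every finite $X$ there are a permutation $\pi$ and a transition from $\cR$ to $\cS^\pi$ after $X$.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $X$ contains all common vertices of any two inequivalent rays among the $R_i$ and $S_j$.
Choose $x_i\in R_i$ such that $x_iR_i$ avoids $X$, put $X':=X\cup\bigcup_iV(R_ix_i)$, and let $S_j'$ be a tail of $S_j$ avoiding $X'$.
Whenever $R_i$ and $S_j$ are equivalent, choose $k$ disjoint dipaths from $x_iR_i$ to $S'_j$ that avoid $X'$.
Let $W$ be the union of all these dipaths and of initial segments of the rays $x_iR_i$ long enough to reach their first vertices.
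As $W$ is finite, there are $y_j\in S_j'$ such that $y_jS'_j$ avoids $W$.
Put $W':=W\cup\bigcup_jS'_jy_j$.

Let $Z$ be a set of fewer than $k$ vertices.
For an end $\varepsilon$ let $k_\varepsilon$ be the number of rays of $\cR$ in $\varepsilon$, which equals the number of rays of $\cS$ in $\varepsilon$, and let $V_\varepsilon$ be the set of vertices on those rays $x_iR_i$ and $S'_j$ that lie in $\varepsilon$.
The sets $V_\varepsilon$ are disjoint, so $|Z\cap V_\varepsilon|<k_\varepsilon$ for some $\varepsilon$.
Hence $Z$ misses a ray $x_iR_i$ and a ray $S'_j$ in $\varepsilon$, and one of the $k$ dipaths chosen for them.
So $W'-Z$ contains an $x_i$--$y_j$ dipath.

By Menger's theorem there are a permutation $\pi$ and disjoint $x_i$--$y_{\pi(i)}$ dipaths $P_i$ in $W'$.
The digraph $W'$ avoids $X$, meets $R_ix_i$ only in $x_i$, and meets $y_jS_j$ only in $y_j$.
Therefore the rays $R_ix_iP_iy_{\pi(i)}S_{\pi(i)}$ form the required transition.
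\end{proof}

Some $\pi$ works for all $X$; otherwise we could choose a finite set on which it fails for each $\pi$ and apply the claim to the union of these sets.
Thus $\cR\to\cS^\pi$.
Exchanging the roles of $\cR$ and $\cS$ and reindexing, we also find a permutation $\tau$ with $\cS^\pi\to\cR^\tau$.
Then $\cR\to\cR^\tau$, and reindexing gives $\cR^{\tau^j}\to\cR^{\tau^{j+1}}$ for all $j$.
Since $\tau$ has finite order,
\[
\cS^\pi\to\cR^{\tau}\to\cR^{\tau^2}\to\dots\to\cR .\qedhere
\]
\end{proof}

A \emph{frame} of a rooted oriented tree $S$ is a subtree that consists of a finite subtree $C$ containing the root, called the \emph{base}, finitely many disjoint out-rays in $S-C$, called the \emph{strands}, and for each strand an arc from $C$ to its first vertex.
For a vertex $v$ with successor $w$ on a ray leading away from the root, such as a strand, we put $F_v:=S_v-S_w$ and root this tree at $v$.

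\begin{lemma}\label{lem:frame}
Every rooted oriented tree $S$ of bounded alternation without in-rays has a frame $L$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{fr:rare} All vertices of $L$ other than the root are rare, and the base contains all rare children of the root.
\item\label{fr:base} Every rare child of a vertex of the base lies in $L$.
\item\label{fr:strand} For every vertex $v$ of a strand there are infinitely many vertices $v'$ on that strand with $F_v\le F_{v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the largest subtree of $S$ that contains the root and otherwise only rare vertices.
It is locally finite by \eqref{eq:count}.
Consider a ray $\rho$ of the underlying tree of $U$ that starts at the root.
It has finitely many turns and contains no in-ray, so one of its tails is an out-ray.
By Lemmas~\ref{lem:wqo} and~\ref{lem:count}, all but finitely many $v\in\rho$ satisfy $F_v\le F_{v'}$ for infinitely many $v'\in\rho$.
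Choose $t(\rho)\in\rho$, at distance at least $2$ from the root, such that this holds for all $v$ from $t(\rho)$ onwards and such that the tail of $\rho$ starting at the parent of $t(\rho)$ is an out-ray.

Let $M$ be the set of those vertices $t(\rho)$ that have no proper ancestor of this form, and let $C:=U-\bigcup_{t\in M}S_t$.
Then $C$ is a locally finite rayless tree, and hence finite.
Every $t\in M$ is a rare child of a vertex of $C$, so $M$ is finite too.
For each $t\in M$ choose $\rho$ with $t(\rho)=t$ and take its tail starting at $t$ as a strand.
Together with the base $C$, these strands give a frame as required.
\end{proof}

Now let $T$ and $D$ be as in Theorem~\ref{thm:positive}, and choose a root for $T$.
From here on, $\kappa$ is computed in $T$.
Let $T_0$ be the largest subtree of $T$ that contains the root and otherwise only vertices $c$ with $\kappa(c)\le\aleph_0$.
It is countable by \eqref{eq:count}.

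An embedding $\psi$ of a subtree of $T$ in $D$ is \emph{suitable at} a vertex $v$ if, for every child $c$ of $v$ in $T$ with $\kappa(c)$ infinite, there are $\kappa(c)$ embeddings of $B_c$ in $D$ that map $v$ to $\psi(v)$ and whose images are otherwise disjoint.
By the definition of $\kappa$, we have:
\begin{itemize}
\item[$(*)$] an embedding of a subtree that contains $v$ and all but at most one of the branches at $v$ is suitable at $v$.
\end{itemize}

\begin{lemma}\label{lem:countable}
There are embeddings $\psi_1,\psi_2,\dots$ of $T_0$ in $D$ that are suitable at all vertices of $T_0$ and whose images form a half-integral family.
\end{lemma}

\begin{proof}
Using Theorem~\ref{thm:thick}, fix in every thick end of $D$ an infinite set of disjoint out-rays.
We call these the \emph{parking rays}.
A \emph{pocket} is a subdigraph of $D$ with a distinguished vertex, its root; its other vertices form its \emph{interior}.
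A pocket \emph{holds} a rooted tree $S$ if some embedding of $S$ in the pocket maps the root to the root.

We proceed in steps.
After each step, finitely many indices $n\in\N$ have been started, and for each of them we have
\begin{itemize}
\item a frame $K_n\subseteq T_0$ of $T$ with base $C_n$,
\item an embedding $\psi_n$ of $K_n$ in $D$ that is suitable at all vertices of $C_n$,
\item a ray system $\cH_n=(H_{n,\sigma})_\sigma$ of \emph{home rays}, indexed by the strands of $K_n$, and
\item a set $\cP_n$ of pockets.
\end{itemize}
The bases only grow, and the restriction of $\psi_n$ to $C_n$ is never changed.
We maintain the following conditions.
\begin{enumerate}[label=(\alph*)]
\item\label{inv:half} The images $\psi_n(K_n)$ form a half-integral family.
\item\label{inv:park} Each ray $\psi_n(\sigma)$ shares a tail either with a parking ray or with a ray of $\cH_n$ that lies in a thin end.
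No parking ray is used in this way for two pairs $(n,\sigma)$, and no thin end contains home rays of two different indices.
\item\label{inv:home} $(\psi_n(\sigma))_\sigma\to\cH_n$.
\item\label{inv:disj} The interiors of the pockets in $\cP_n$ are disjoint from each other and from the rays of $\cH_n$.
\item\label{inv:supply} For every vertex $v$ of a strand $\sigma$ of $K_n$, infinitely many vertices of $H_{n,\sigma}$ are roots of pockets in $\cP_n$ that hold $F_v$.
For every child $c\notin K_n$ of a vertex $v\in C_n$, infinitely many pockets in $\cP_n$ have root $\psi_n(v)$ and hold $B_c$.
\end{enumerate}

Enumerate $\N\times V(T_0)$ in order type $\omega$ so that $(n,v)$ precedes $(n,t)$ whenever $v$ is the parent of $t$.
The task of the step for $(n,t)$ is to achieve $t\in C_n$, changing only the data of index $n$.
If $t\in C_n$ already, we do nothing.

Otherwise, observe that by \ref{inv:park} any two of the finitely many rays $\psi_m(\sigma)$ have finite intersection: they lie in different ends, or share tails with disjoint parking rays, or belong to the same index $m$.
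Hence only finitely many vertices lie in two of the images $\psi_m(K_m)$.
Let $X$ be a finite set that contains these vertices and, if $n$ has been started, all vertices of $\psi_n(K_n)$ outside the images of the strands.
Let $\cE$ be the finite set of thin ends that contain a home ray.

\smallskip
\noindent\emph{Finding a new piece.}
We choose a rooted subtree $S$ of $T$ and an embedding $\varphi$ of $S$ in $D$.

If $t$ is the root of $T$, we start the index $n$ with empty data and put $S:=T$.
As $(X,\cE)$ is not a $T$-cover, there is an embedding $\varphi$ of $S$ whose image avoids $X$ and has no out-ray in an end from $\cE$.

If $t$ is not the root, then its parent $v$ lies in $C_n$.
By \ref{inv:home} there is a transition $(Q_\sigma)_\sigma$ from $(\psi_n(\sigma))_\sigma$ to $\cH_n$ after $X$.
We change $\psi_n$ so that it maps each strand $\sigma$ onto $Q_\sigma$; by the choice of $X$ it remains an embedding.
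Let $Y\supseteq X$ be finite with $V(Q_\sigma)\setminus Y=V(H_{n,\sigma})\setminus Y$ for all $\sigma$.
There are two cases.
\begin{itemize}
\item If $t$ is the first vertex of a strand $\sigma$, put $S:=F_t$ and consider the pockets in $\cP_n$ that hold $S$ and have their root in $H_{n,\sigma}-Y$.
\item If $t\notin K_n$, put $S:=B_t$ and consider the pockets in $\cP_n$ that hold $S$ and have root $\psi_n(v)$.
\end{itemize}
In both cases there are infinitely many such pockets by \ref{inv:supply}.
Their interiors are disjoint, $Y$ is finite, and $\cE$ is a finite set of thin ends.
So one of them, $P$ say, has an interior that avoids $Y$ and contains no out-ray of an end from $\cE$.
Let $\varphi$ witness that $P$ holds $S$, and delete $P$ from $\cP_n$.
By \ref{inv:disj} and the choice of $Y$, the image $\varphi(S)$ meets $\psi_n(K_n)$ exactly in the root of $P$.
In the first case we move the images of the vertices of $\sigma$ forward along $Q_\sigma$ so that $t$ is mapped to the root of $P$, lengthening the image of the arc $vt$ accordingly.

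\smallskip
\noindent\emph{Attaching it.}
Let $L$ be the frame of $S$ given by Lemma~\ref{lem:frame}.
Add $L$ to $K_n$, add its base to $C_n$, and extend $\psi_n$ by $\varphi|_L$.
This is an embedding of a frame of $T$ whose strands are those of $L$ and the old ones, where a strand that began in $t$ now begins one vertex later.
By Lemma~\ref{lem:frame}\,\ref{fr:rare} we have $t\in C_n$, and every new vertex other than $t$ is rare in $T$, so $K_n\subseteq T_0$.
By $(*)$, applied to $\varphi$, the embedding $\psi_n$ is suitable at all new vertices of $C_n$.

For every strand $\rho$ of $L$ we add $\varphi(\rho)$ to $\cH_n$ as its home ray.
We add to $\cP_n$ the pockets $\varphi(F_u)$ for all vertices $u$ on strands of $L$, and the pockets $\varphi(B_c)$ for all children $c\in S-L$ of vertices in the base of $L$, each rooted at the image of its root.
The new home rays and the interiors of the new pockets are pairwise disjoint, and if $t$ is not the root of $T$, they lie in the interior of $P$.
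So $\cH_n$ is a ray system and \ref{inv:disj} holds.
Condition \ref{inv:supply} follows from Lemma~\ref{lem:frame}\,\ref{fr:base} and~\ref{fr:strand}, since $L$ is locally finite and at most one pocket was deleted.
No new home ray lies in an end from $\cE$, so it remains true that no thin end contains home rays of two indices.

\smallskip
\noindent\emph{Parking.}
At this point every ray $\psi_n(\sigma)$ shares a tail with its home ray.
For each ray of $\cH_n$ in a thick end choose a parking ray in the same end, all distinct and not in use for any other index.
For each ray of $\cH_n$ in a thin end choose this ray itself.
Suitable tails of the chosen rays form a ray system $\cS$, and by Lemma~\ref{lem:link} we can index it so that $\cH_n\to\cS\to\cH_n$.
In particular $(\psi_n(\sigma))_\sigma\to\cS$.
Take a transition after a finite set that contains $X$ and all vertices of $\psi_n(K_n)$ outside the images of the strands, and let $\psi_n$ map the strands onto its rays.
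Then $\psi_n$ is an embedding, and \ref{inv:park} and \ref{inv:home} hold.

It remains to check \ref{inv:half}.
Throughout the step, no vertex of $X$ was added to the image of $\psi_n$.
A vertex that now lies in three images lies in two with indices other than $n$, and hence in $X$.
So it lay in three images before the step, which is impossible.
This completes the step.

\smallskip
For each $n$ the bases exhaust $T_0$, so the restrictions of $\psi_n$ to them combine to an embedding of $T_0$ that is suitable at all vertices.
A vertex in the images of three of these embeddings would violate \ref{inv:half} after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
For every vertex $v$ of $T$ we assign distinct ordinals $\iota(c)$ with $\omega\le\iota(c)<\kappa(c)$ to those children $c$ of $v$ for which $\kappa(c)$ is uncountable.
This is possible by recursion on $\lambda=\kappa(c)$: by \eqref{eq:count}, at most $\lambda$ children have $\kappa(c)=\lambda$, and fewer than $\lambda$ ordinals have been assigned before.
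For all other children put $\iota(c):=0$.

For an ordinal $\alpha$ let $T^\alpha$ be the largest subtree of $T$ that contains the root and otherwise only vertices $c$ with $\iota(c)\le\alpha$.
Then $T^\alpha=T_0$ for finite $\alpha$, we have $|T^\alpha|\le|\alpha|$ for infinite $\alpha$, and $T$ is the union of all $T^\alpha$.
Starting from Lemma~\ref{lem:countable}, we recursively extend all $\psi_n$ to embeddings of $T^\alpha$ that are suitable at all vertices and have half-integral images.

Let $\alpha$ be infinite, and suppose that the $\psi_n$ are defined on $T':=\bigcup_{\beta<\alpha}T^\beta$.
The tree $T^\alpha$ is the union of $T'$ and the trees $B_c\cap T^\alpha$, where $c$ ranges over the vertices with $\iota(c)=\alpha$ whose parent lies in $T'$.
We treat the pairs $(n,c)$ one at a time, in some well-order.
At any time at most $|\alpha|<\kappa(c)$ vertices of $D$ are in use.
Since $\psi_n$ is suitable at the parent $v$ of $c$, there is an embedding of $B_c$ that maps $v$ to $\psi_n(v)$ and otherwise avoids all vertices in use.
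We extend $\psi_n$ by its restriction to $B_c\cap T^\alpha$.
The images stay half-integral, and $\psi_n$ is suitable at the new vertices by $(*)$.

In the end, the $\psi_n(T)$ form the required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By Theorem~\ref{thm:positive}, (i) or (ii) holds.
Let $(X,\cE)$ be a finite $T$-cover and consider a family of subdivisions of $T$ with congestion at most $c$.
At most $c|X|$ of its members meet $X$, and by Lemma~\ref{lem:thin} at most $c\deg(\varepsilon)$ of them contain an out-ray from $\varepsilon\in\cE$.
This gives the bound, which in turn excludes (i).
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
For topological minors, apply Theorem~\ref{thm:duality} with $c=1$.
Now suppose that $D$ contains arbitrarily many disjoint models of an out-tree $T$.
Models are out-trees, so by Lemma~\ref{lem:wqo} there are finitely many models $U_1,\dots,U_k$ of $T$ such that every model of $T$ in $D$ contains a subdivision of one of them.
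By the pigeonhole principle, $D$ contains arbitrarily many disjoint subdivisions of some fixed $U_i$.
Hence it contains an infinite half-integral family of subdivisions of $U_i$, and these are models of $T$.
\end{proof}

\section{Negative results}\label{sec:negative}

We now show that congestion $2$ is necessary for out-trees (Theorem~\ref{thm:neg1}), and that no finite congestion suffices without bounded alternation (Theorem~\ref{thm:neg2}).
Both hosts are built in the framework used in~\cite{gkr1}.
Let
\[
I:=\{(n,m)\in\N^2\colon n\le m\}
\]
and take disjoint copies $T(n,m)$, for $(n,m)\in I$, of an oriented tree $T$.
We obtain $D$ from their union by identifying vertices, but never two vertices from copies with the same second index.
Then $T(1,m),\dots,T(m,m)$ are $m$ disjoint copies of $T$ in $D$, for every $m\in\N$.

The following theorem completes the proof of Theorem~\ref{thm:main}.

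\begin{theorem}\label{thm:neg1}
There are a subcubic out-tree $T$ and a digraph $D$ that contains arbitrarily many disjoint copies of $T$ but not infinitely many disjoint models of $T$.
\end{theorem}

\begin{proof}
Let the root of $T$ have two children, in which two disjoint out-rays $L$ and $M$ start.
Give every vertex of $L$ a new leaf as a child, and let a new out-ray, a \emph{side ray}, start in every vertex of $M$.

Write $M(n,m)$ for the copy of $M$ in $T(n,m)$.
Enumerate the copies of $L$ as $L_1,L_2,\dots$ with non-decreasing second index, and let $s(m)$ be the number of those whose second index is less than $m$.
For every side ray $y_0y_1y_2\dots$ of $T(n,m)$, identify $y_1,\dots,y_{s(m)}$ with vertices of $L_{s(m)},\dots,L_1$, respectively, using no vertex of any $L_i$ twice.
This is possible as there are only countably many side rays.
We call the tail starting in $y_{s(m)+1}$ an \emph{outlet}.
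The resulting digraph $D$ has the following properties.
\begin{itemize}
\item An arc leaving $L_i$ ends in a sink, in $L_{i-1}$ or, only if $i=1$, in an outlet.
\item An arc leaving $M(n,m)$ ends in $L_{s(m)}$ or, only if $m=1$, in an outlet.
\item The only arc entering $M(n,m)$ starts in the root of $T(n,m)$, which is a source.
\item All vertices of outlets have out-degree $1$.
\end{itemize}
In particular, every out-ray of $D$ has a tail in some $L_i$, some $M(n,m)$ or an outlet.

Let $H$ be a model of $T$ in $D$.
It contains disjoint out-rays $L_H$ and $M_H$ that run through the branch sets of $L$ and $M$.
Both have infinitely many vertices of out-degree at least $2$ in $H$, so neither has a tail in an outlet.
No vertex of $D$ reaches two different rays $M(n,m)$, so at most one of $L_H$ and $M_H$ has a tail in such a ray.
Hence $H$ contains a tail of some $L_i$.

Suppose that there are infinitely many disjoint models.
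Let $H_0$ be one of them, containing a tail of $L_i$ say.
The rays $M_H$ of the other models are disjoint, so one of them has a tail $Z$ that lies in some $L_j$ with $j>i$ or in some $M(n,m)$ with $s(m)\ge i$.
The side rays of $T$ give rise to infinitely many disjoint out-rays in this model $H$ that start on $Z$.
Only finitely many of the rays $L_j$ and $M(n,m)$ can be reached from $Z$, so infinitely many of these out-rays end in outlets.
But every dipath from $Z$ to an outlet meets $L_i$.
Thus $H$ contains infinitely many vertices of $L_i$ and meets $H_0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:neg2}
There are a subcubic oriented tree $T$ without in-rays and a digraph $D$ that contains arbitrarily many disjoint copies of $T$ but, for every $c\in\N$, no infinite family of subdivisions of $T$ with congestion at most $c$.
\end{theorem}

\begin{proof}
Start with an out-ray $v_1v_2\dots$, the \emph{spine}.
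For each $k\in\N$ attach to $v_k$ an oriented path $A_k$ with $k$ arcs whose first arc leaves $v_k$ and whose $k-1$ inner vertices are all turns.
Give its other endvertex $z_k$ two new out-neighbours $a_k$ and $b_k$.
This defines $T$.

Let $J_1,J_2,\dots$ list, each infinitely often, the finite subsets of $I$ whose elements have distinct second indices.
Obtain $D$ by identifying, for every $k$, the copies of $a_k$ in the trees $T(n,m)$ with $(n,m)\in J_k$.

\begin{claim}
For every embedding $\varphi$ of $T$ in $D$ there is $(n,m)\in I$ such that $\varphi(T)$ contains all but finitely many of the vertices $a_j$ of $T(n,m)$.
\end{claim}

\begin{proof}[Proof of the claim]
Only sinks were identified, so the image of the spine has a tail in the spine of some $T(n,m)$.
We use primes for the vertices and paths of this copy.
For large $k$ we have $\varphi(v_k)=v'_{f(k)}$, where $f$ is strictly increasing, and the image of the spine uses both spine arcs at this vertex.
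The path $\varphi(A_k)$ therefore starts along $A'_{f(k)}$.
It ends in a vertex of degree at least $3$, so it contains all of $A'_{f(k)}$.
Subdividing does not change the number of turns of a path, whence $f(k)\le k$.
Thus $k-f(k)$ is non-negative and non-increasing, and so eventually constant.
It follows that every large $j$ equals $f(k)$ for some $k$.

For such $j$ and $k$, either $\varphi(z_k)=z'_j$, and then $\varphi(T)$ contains all three arcs at $z'_j$, or $\varphi(A_k)$ continues beyond $z'_j$, and then it continues to $a'_j$ because $b'_j$ has degree $1$.
In both cases $a'_j\in\varphi(T)$.
\end{proof}

Assign to every member of an infinite family of subdivisions of $T$ a pair $(n,m)$ as in the claim, and let $c\in\N$.
Only finitely many pairs have any given second index.
So there are $c+1$ members that are all assigned the same pair, or $c+1$ members whose pairs have distinct second indices and hence form $J_k$ for infinitely many $k$.
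In either case these $c+1$ members have a common vertex.
\end{proof}

\end{document}
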